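\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sph}{\mathsf{Sphere}}
\newcommand{\Surf}{\mathsf{Surface}}
\newcommand{\Grope}{\mathsf{Grope}}
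\newcommand{\Simp}{\mathsf{Simplicial}}
\newcommand{\True}{\mathsf{True}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Incidences, tilings, and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the converse of the master theorem of incidence geometry, for tiling proofs as formalized by Pylyavskyy and Skopenkov. Contrary to their conjecture, every incidence theorem valid over all fields has a surface-tiling proof, and one fixed torus suffices. Spheres prove exactly the theorems valid over all division rings. Provability by gropes and by simplicial complexes is characterized in terms of roots of unity. As a result, we determine which inclusions of their hierarchy are proper over each infinite field, and confirm their conjecture on the hierarchy over $\CC$.
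\end{abstract}

\section{Introduction}

Many incidence theorems of plane projective geometry can be proved by drawing a triangulated surface, applying Menelaus's theorem to each triangle, and multiplying the results. The method is due to Richter-Gebert~\cite{RG}. Fomin and Pylyavskyy~\cite{FP} developed a version with quadrilateral tiles, called it the \emph{master theorem}, and asked whether it accounts for all incidence theorems.

The answers obtained so far are negative. Barali\'c et al.~\cite{Bar} found theorems unprovable in a formal system based on triangulations. Pylyavskyy and Skopenkov~\cite{PS} introduced a more flexible notion of a tiling proof, which allows auxiliary constructions, case distinction, and the incidence axiom. They separated the theorems provable by spheres, surfaces, gropes, and simplicial complexes. Their tool is a \emph{necessary} condition: a tiling proof remains valid over certain other fields. Izosimov~\cite{Iz} determined the division rings over which the theorem generated by a given triangulated surface holds. K\"uhne and Larson~\cite{KL} found a theorem that is true over all fields but is not generated by a single tiling, since it fails over a ring with nilpotents. It is conjectured in \cite[after Problem~3.5]{PS} that truth over all fields does not guarantee a tiling proof in the flexible sense either.

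We show that the necessary conditions are in fact \emph{sufficient}, at every level of the hierarchy. Throughout, tiling proofs are understood exactly as in~\cite{PS}. We make no claim about generating a theorem by a single tiling.

\subsection{Quick Start}

The following family of theorems shows what kind of answer to expect.

\begin{example}[Finite planes]\label{ex-planes}
Let $q$ be a prime power. Consider the incidence theorem saying that the projective plane over $\F_q$ cannot be drawn with straight lines. It is true over $\R$ and has no surface-tiling proof. It has a simplicial-complex proof over $\R$ if and only if $q\ge4$. It has a grope-tiling proof over $\R$ if and only if $q-1$ has an odd prime divisor.
\end{example}

We verify this in Section~\ref{ssec-hierarchy}. The negative assertions are within reach of the methods of~\cite{PS}. The positive ones require a way to produce tiling proofs.

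The idea is to look at a search for a proof that never ends. Keep adding auxiliary points and lines, and keep distinguishing whether each point lies on each line. If some case survives forever, then in the limit it describes an abstract projective plane containing a counterexample. Since the tetrahedron does not refute this case, the plane satisfies Desargues' theorem, so it has coordinates in a division ring. Since the other allowed tilings do not refute it either, the multiplicative group of this ring is restricted. For instance, a torus makes it commutative.

\subsection{Contributions}

For a field $\K$, let $\Ord\K$ be the set of orders of the roots of unity in $\K$. Thus $\Ord\R=\{1,2\}$. A \emph{quasi-identity} is an implication $r_1=\dots=r_s=1\Rightarrow w=1$ between group words. It \emph{holds} in a group if it is true for all values of the variables. A \emph{skew field} is a noncommutative division ring.

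\begin{theorem}[Completeness]\label{th-main}
Let $\F$ be an infinite field and $\D$ a skew field. An incidence theorem has
\begin{itemize}
\item[\textup{(a)}] a sphere-tiling proof if and only if it is true over every division ring;
\item[\textup{(b)}] a surface-tiling proof if and only if it is true over every field;
\item[\textup{(c)}] a grope-tiling proof over $\F$ if and only if it is true over every field $\K$ such that all primes in $\Ord\K$ belong to $\Ord\F$;
\item[\textup{(d)}] a simplicial-complex proof over $\F$ if and only if it is true over every field $\K$ such that $\Ord\K\subset\Ord\F$;
\item[\textup{(e)}] a simplicial-complex proof over $\D$ if and only if it is true over every infinite division ring $\K$ such that all quasi-identities holding in $\D^*$ hold in $\K^*$.
\end{itemize}
It suffices to use the tetrahedron in \textup{(a)}, one fixed torus with $20$ faces in \textup{(b)}, and gropes of complexity at most $1$ in \textup{(c)}.
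\end{theorem}

The ``only if'' parts are essentially the Master Theorems of~\cite{PS}; the ``if'' parts are new. Part~(b) solves \cite[Problem~3.5]{PS}. The classes in (a)--(d), together with the class of all theorems true over $\F$, form a chain
\[
\boxed{\Sph}\subsetneqq\boxed{\Surf}\subset\boxed{\Grope(\F)}\subset\boxed{\Simp(\F)}\subset\boxed{\True(\F)}\,.
\]
The main result of \cite{PS} is that all these inclusions are proper for $\F=\R$. We treat all fields.

\begin{theorem}[Hierarchy]\label{th-hierarchy}
For an infinite field $\F$:
\begin{itemize}
\item[\textup{(a)}] $\Surf=\Grope(\F)$ if and only if $\Ord\F$ contains all primes;
\item[\textup{(b)}] $\Grope(\F)=\Simp(\F)$ if and only if $\chr\F=2$, or $\Ord\F$ contains all powers of each prime that it contains;
\item[\textup{(c)}] $\Simp(\F)=\True(\F)$ if and only if $\chr\F=2$ and every geometrically integral variety over $\F\cap\overline{\F}_2$ has an $\F$-point.
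\end{itemize}
\end{theorem}

In particular, $\Surf=\Grope(\CC)=\Simp(\CC)$, as conjectured in \cite[Section~1.2]{PS}. We also obtain the following results.
\begin{description}
\item[Theorem~\ref{th-bound}:] a surface-tiling proof of a theorem on $m$ points and $n$ lines needs at most $2^{O(m^2n^2)}$ auxiliary constructions.
\item[Proposition~\ref{p-decidable} and Corollary~\ref{c-undecidable}:] the classes $\Surf$, $\Grope(\R)$, and $\Simp(\R)$ are decidable, whereas $\Sph$ is not.
\item[Theorem~\ref{th-skew}:] over every skew field, simplicial complexes prove more than spheres do; over some skew fields, they prove all true theorems. This answers \cite[Problem~5.6]{PS}.
\end{description}

\subsection{Organization of the paper}

Section~\ref{sec-foundations} recalls the definitions and proves a converse Master Theorem for a general class of tilings. All the rest depends on it. Section~\ref{sec-complex} deals with surfaces, Section~\ref{sec-real} with gropes and simplicial complexes over fields, and Section~\ref{sec-skew} with spheres and skew fields. Appendix~\ref{sec-appendix} constructs a division ring needed in Section~\ref{sec-skew}.

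\section{Foundations}\label{sec-foundations}

\subsection{Incidence theorems}

The points and lines of the plane $P^2(\K)$ over a division ring $\K$ are the left subspaces of $\K^3$ of dimensions $1$ and $2$. All matrices below have entries $0,\pm1$.

\begin{definition}[Incidence theorem; {\cite[Section~2.1]{PS}}]
A \emph{realization} of an $m\times n$ matrix $M$ over $\K$ consists of points $P_1,\dots,P_m$ and lines $L_1,\dots,L_n$ of $P^2(\K)$, not necessarily distinct, with $P_i\in L_j$ whenever $M_{ij}=1$ and $P_i\notin L_j$ whenever $M_{ij}=-1$. The \emph{incidence theorem with the matrix $M$} is \emph{true over $\K$} if $P_1\in L_1$ in every realization.
\end{definition}

\begin{remark}\label{r-infinite}
A counterexample over a field $\K$ is also one over $\K(t)$, and $\Ord\K(t)=\Ord\K$. So in Theorem~\ref{th-main}(a)--(d) we may restrict attention to infinite $\K$.
\end{remark}

We need von Staudt's classical constructions. A \emph{frame} consists of points $O,X,Y,E$, no three collinear. There are affine coordinates in which $XY$ is at infinity, $OX$ and $OY$ are the axes, and $E=(1,1)$. Represent $\alpha\in\K$ by the point $(\alpha,0)$. Joins and intersections allow us to draw parallels. Using the diagonal $OE$, we can thus pass between a point and its two coordinates. Further:
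\begin{itemize}
\item the parallel to $OE$ through $(0,\beta)$ contains $(\alpha,\alpha+\beta)$ and $(-\beta,0)$;
\item the line through $O$ and $(1,\beta)$ contains $(\alpha,\alpha\beta)$ and, if $\beta\ne0$, also $(\beta^{-1},1)$;
\item the line $y=xu+v$ contains $(0,v)$, and its parallel through $O$ contains $(1,u)$.
\end{itemize}
So the arithmetic operations, and the coefficients of a line missing $Y$, are given by fixed sequences of steps. For all admissible inputs, each step joins two distinct points or intersects two distinct lines.

By a \emph{system} we mean finitely many conditions $\phi=0$ and $\phi\ne0$, where each $\phi$ is a polynomial with integer coefficients in noncommuting unknowns. The failure of a quasi-identity in $\K^*$ is expressed by a system, with extra unknowns for the inverses.

\begin{lemma}[Von Staudt; cf.~\cite{KPY}]\label{l-staudt}
From a system one can compute an incidence theorem that is false over a division ring $\K$ if and only if the system is solvable in $\K$.
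\end{lemma}

\begin{proof}
Let the matrix describe a frame with $P_1=O$ and $L_1=XY$, a point on $OX$ and off $XY$ for each unknown, and a separate construction of each polynomial $\phi$. Require the resulting point to lie on $OY$ or off $OY$, according to the condition on $\phi$. The matrix is realizable exactly when the system is solvable. Each realization is a counterexample, because $M_{11}=-1$.
\end{proof}

\subsection{Tiling proofs}

A \emph{marked complex} $(\Gamma,f)$ is a finite two-dimensional simplicial complex $\Gamma$ with a chosen face~$f$.

\begin{definition}[Refutation]
Let $N$ be a matrix with entries $\pm1$, possibly infinite. A \emph{refutation} of $N$ by $(\Gamma,f)$ consists of an edge $e\subset f$, a row $p(i)$ for each vertex or edge $i$, and a column $l(j)$ for each edge or face $j$, such that
\begin{itemize}
\item[$(0)$] $N_{p(e)l(f)}=-1$;
\item[$(+1)$] $N_{p(i)l(j)}=1$ if $j$ is a face, $i$ is its edge, and $(i,j)\ne(e,f)$; and also if $j$ is an edge and $i\subset j$ is an endpoint or $j$ itself;
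\item[$(-1)$] $N_{p(i)l(j)}=-1$ if $j$ is an edge, $i\not\subset j$, and some face contains both $i$ and $j$.
\end{itemize}
\end{definition}

\begin{definition}[$\cC$-proof]\label{d-proof}
Let $\cC$ be a class of marked complexes. A matrix with entries $\pm1$ is \emph{consistent} if no member of $\cC$ refutes it and, up to permutations of rows and columns, it has no submatrix
\begin{equation}\label{eq-axiom}
\left(\begin{smallmatrix}-1&1&*\\ 1&1&1\\ 1&1&-1\end{smallmatrix}\right).
\end{equation}
A \emph{case} of a matrix is obtained by replacing each zero with $1$ or $-1$. An \emph{auxiliary construction} appends a row or a column that either has two entries $1$ and zeroes elsewhere, or has all entries $-1$. In the latter event we call the row or column \emph{generic}.

A \emph{$\cC$-proof} of the incidence theorem with the matrix $M$ is a finite sequence of auxiliary constructions, starting from $M$, after which every consistent case $N$ has $N_{11}=1$.
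\end{definition}

This is a restatement of \cite[Definitions~2.6, 2.9--2.12, and~4.6]{PS}. There, a case with $N_{11}=1$ is called a tautology, and a case containing \eqref{eq-axiom} is said to contradict the incidence axiom. A refutation becomes a proof by contradiction once the row $p(e)$ and the column $l(f)$ are swapped with the first ones. The uniqueness of the pair $(e,f)$ with these labels, required in~\cite{PS}, follows from $(0)$ and $(+1)$.

Taking all triangulated spheres or all triangulated closed orientable surfaces as $\cC$, we get \emph{sphere-tiling} or \emph{surface-tiling proofs}. Note that every submatrix of a consistent matrix is consistent.

\begin{definition}[Excision; {\cite[Definition~4.3]{PS}}]
Let $G$ be a group. A \emph{connection} on $\Gamma$ is a $G$-valued function $U$ on oriented edges with $U(ba)=U(ab)^{-1}$. It is \emph{flat} on a face $abc$ if $U(ab)U(bc)U(ca)=1$. The face $f$ \emph{can be excised} over $G$ if every connection that is flat on all the other faces is flat on $f$.
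\end{definition}

A \emph{simplicial-complex proof over $\K$} is a $\cC$-proof for the class of all $(\Gamma,f)$ such that $f$ can be excised over $\K^*$. The next two lemmas are essentially known; see \cite[Proposition~4.8]{PS} and \cite[Section~3]{Iz}.

\begin{lemma}[Excision and quasi-identities]\label{l-quasi}
For connected $\Gamma$, the face $f$ can be excised over $G$ if and only if every homomorphism $\pi_1(\Gamma\setminus\operatorname{Int}f)\to G$ kills the loop $\partial f$. For every quasi-identity there is a marked complex whose marked face can be excised exactly over the groups in which the quasi-identity holds, and conversely.
\end{lemma}

\begin{proof}
Multiplication along edge loops turns a connection that is flat off $f$ into such a homomorphism. Every homomorphism arises from a connection equal to $1$ on a spanning tree. This gives the first assertion.

Given $r_1=\dots=r_s=1\Rightarrow w=1$, take a wedge of circles, one for each variable, and attach discs along $r_1,\dots,r_s,w$. Triangulate, and mark a face $f$ in the interior of the last disc. Then $\pi_1(\Gamma\setminus\operatorname{Int}f)$ is presented by the relators $r_1,\dots,r_s$, and $\partial f$ is conjugate to $w^{\pm1}$. Conversely, excision is by definition a quasi-identity in the variables $U(ab)$.
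\end{proof}

An \emph{abstract projective plane} is a set of points and lines in which two distinct points lie on a unique line, two distinct lines meet at a unique point, and a frame exists. We say that it \emph{obeys} $(\Gamma,f)$ if the $\pm1$ matrix of all its incidences has no refutation by $(\Gamma,f)$.

\begin{lemma}[Menelaus]\label{l-menelaus}
For an infinite division ring $\K$, the plane $P^2(\K)$ obeys $(\Gamma,f)$ if and only if $f$ can be excised over $\K^*$.
\end{lemma}

\begin{proof}
Take a refutation. For each face $abc$, the points $p(a),p(b),p(c)$ form a triangle, and $p(ab),p(bc),p(ca)$ lie on its sides and differ from its vertices. Choose a vector $v_a$ spanning $p(a)$ for each vertex $a$. Then
\begin{equation}\label{eq-U}
p(ab)=\K\cdot\bigl(v_a-U(ab)v_b\bigr)
\end{equation}
for a unique $U(ab)\in\K^*$, and $U(ba)=U(ab)^{-1}$. Put $U=1$ on edges lying in no face. The line through $p(ab)$ and $p(bc)$ meets the third side at the span of $v_a-U(ab)U(bc)v_c$. So $U$ is flat on $abc$ exactly when the three edge points are collinear. This holds for all faces except $f$ and fails for $f$. Thus $f$ cannot be excised.

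Conversely, let $U$ be flat exactly off $f$. Since $\K$ is infinite, we can choose vectors $v_a$ so that any three are independent. Define $p$ by these vectors and \eqref{eq-U}. Let $l(ab)$ join $p(a)$ and $p(b)$, and let $l(abc)$ join two edge points of the face. This is a refutation.
\end{proof}

\subsection{Converse Master Theorem}

Call a class $\cC$ \emph{ample} if every abstract projective plane obeying all its members also obeys the surface of the tetrahedron. Call a division ring $\K$ \emph{admissible} for $\cC$ if $\K$ is infinite and the marked faces of all members of $\cC$ can be excised over $\K^*$.

\begin{theorem}[Master Theorem and its converse]\label{th-general}
Let $\cC$ be ample. An incidence theorem has a $\cC$-proof if and only if it is true over all division rings admissible for $\cC$.
\end{theorem}

The proof combines two classical tools. One is the coordinatization of Desarguesian planes, which applies because the tetrahedron encodes Desargues' theorem~\cite{RG}. The other is the construction of a model from an infinite branch of a tree of cases, familiar from proofs of G\"odel's completeness theorem; see \cite{CLR} for such trees in algebra.

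\begin{lemma}[Coordinatization]\label{l-coord}
An abstract projective plane obeying the tetrahedron is isomorphic to $P^2(\K)$ for some division ring $\K$.
\end{lemma}

\begin{proof}
By the coordinatization theorem \cite[Chapters~2--3]{BR}, it suffices to check Desargues' axiom: if $O,A,B,C$ and $O,A',B',C'$ are frames with $A'\in OA\setminus\{A\}$, $B'\in OB\setminus\{B\}$, $C'\in OC\setminus\{C\}$, then $AB\cap A'B'$, $BC\cap B'C'$, $CA\cap C'A'$ are collinear.

The point $AB\cap A'B'$ differs from $A$, since otherwise $A'B'=OA$ and $B'=O$. Likewise, each of the three intersection points differs from $A,B,C$. Label the vertices of the tetrahedron by $O,A,B,C$, the edges at $O$ by $A',B',C'$, and the other edges by the three intersection points. If the latter were not collinear, we would get a refutation with the marked face $ABC$.
\end{proof}

\begin{proposition}[Saturation]\label{p-saturation}
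Let $\cC$ be ample and $M$ any finite matrix. There is a finite sequence of auxiliary constructions after which the restriction of every consistent case to the rows and columns of $M$ is realizable over an admissible division ring.
\end{proposition}

\begin{proof}
Perform auxiliary constructions in rounds. In each round, append a joining column for every pair of rows present at its start, an intersection row for every pair of columns present at its start, a generic row, and a generic column. Let $M_k$ be the matrix after $k$ rounds.

The matrix $M$ has finitely many cases. If one of them has no consistent extension to a case of $M_k$, then the same holds for all larger $k$. So it suffices to realize a case $A$ that has such extensions for all $k$. Under restriction, these extensions form an infinite tree with finite levels. By K\"onig's lemma the tree has an infinite branch. Its union is an infinite matrix $N$ with entries $\pm1$ extending $A$. A refutation uses finitely many entries, and so does \eqref{eq-axiom}. Hence $N$ is consistent.

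Identify equal rows of $N$ and call the classes \emph{points}. Identify equal columns and call the classes \emph{lines}. The entries $1$ define an incidence relation. We claim that this is an abstract projective plane $\Pi$.

By construction, any two points have a common line and any two lines have a common point. Suppose that distinct points $Q,R$ both lie on distinct lines $a,b$. The columns $a,b$ differ in some row $P$, say $P\notin a$ and $P\in b$. The rows $Q,R$ differ in some column $c$, say $Q\in c$ and $R\notin c$. Then the rows $P,Q,R$ and the columns $a,b,c$ form the submatrix \eqref{eq-axiom}, which is impossible. This proves uniqueness in both axioms.

Because of the generic rows, finitely many lines never cover all points. Start with a point on a line, take a second point off this line, a third point off the join of the first two, and a fourth point off the sides of the resulting triangle. This is a frame. So $\Pi$ is a projective plane, and it is infinite.

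The incidence matrix of $\Pi$ is a submatrix of $N$, so $\Pi$ obeys all members of $\cC$. By ampleness and Lemma~\ref{l-coord}, we have $\Pi\cong P^2(\K)$ for an infinite division ring $\K$. It is admissible by Lemma~\ref{l-menelaus}. The classes of the original rows and columns realize $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-general}]
Suppose the theorem is true over all admissible rings. After the constructions of Proposition~\ref{p-saturation}, every consistent case has $N_{11}=1$. This is a $\cC$-proof.

Suppose there is a counterexample over an admissible ring $\K$. Since $\K$ is infinite, any sequence of auxiliary constructions can be carried out in $P^2(\K)$. The actual incidences give a case with $N_{11}=-1$. It avoids \eqref{eq-axiom} and has no refutation by Lemma~\ref{l-menelaus}. So there is no $\cC$-proof.
\end{proof}

\section{Complex geometry}\label{sec-complex}

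\subsection{A universal torus}

\begin{example}[The torus $\Theta$]
Triangulate the torus with the vertex set $(\Z/3\Z)^2$ and the $18$ faces
\[
\{(x,y),(x+1,y),(x+1,y+1)\},\qquad\{(x,y),(x,y+1),(x+1,y+1)\}.
\]
Split one face into three by a new vertex, and mark one of the three new faces. Denote this marked complex with $20$ faces by $\Theta$.
\end{example}

\begin{proposition}\label{p-torus}
The class $\{\Theta\}$ is ample. Its admissible rings are exactly the infinite fields.
\end{proposition}

\begin{proof}
Send $(x,y)$ to $x+y\in\Z/3\Z$ and the new vertex to a fourth symbol. This maps $\Theta$ to the tetrahedron, each face onto a face. No other face has the same image as the marked one. Therefore a refutation by the tetrahedron pulls back to a refutation by $\Theta$, which proves ampleness.

The fundamental group of the punctured torus is free on two generators, and the boundary is their commutator. By Lemma~\ref{l-quasi}, excision is possible exactly over commutative groups.
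\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}\textup{(b)}]
Every face of a closed orientable surface can be excised over a commutative group: multiply the flatness conditions of the other faces. So the class of all surfaces and the class $\{\Theta\}$ are both ample and have the same admissible rings. Apply Theorem~\ref{th-general} and Remark~\ref{r-infinite}.
\end{proof}

Thus the twin-Fano theorem \cite[Example~3.6]{PS}, proposed there as a likely counterexample, does have a torus-tiling proof. So does the $13$-point theorem of~\cite{KL}. This does not conflict with its failure over a ring with nilpotents: case distinction uses that each element is zero or invertible.

\begin{remark}
It is suggested in \cite[Section~2.3]{PS} that all reasonable definitions of a tiling proof are equivalent. Theorem~\ref{th-main} gives a precise form of this. No additional rule that is valid over all infinite fields can enlarge the class $\Surf$, and similarly for the other classes.
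\end{remark}

\subsection{The length of a proof}

K\"onig's lemma gives no estimate. However, we can apply it only to configurations of bounded size and let algebra do the rest.

\begin{theorem}[Effective completeness]\label{th-bound}
There is an absolute constant $C$ such that every incidence theorem with an $m\times n$ matrix that is true over all fields has a $\{\Theta\}$-proof with at most $2^{Cm^2n^2}$ auxiliary constructions.
\end{theorem}

\begin{proof}
Let $M$ be the matrix. Only the cases with $N_{11}=-1$ matter, so we may assume that $M_{11}=-1$. Then $M$ is realizable over no field, and we must exclude all consistent cases.

\emph{Step 1: certification.} Let $S$ be a set of rows and columns of some matrix. Apply Proposition~\ref{p-saturation} to the submatrix on $S$ and repeat the same constructions in the whole matrix. We call this \emph{certifying} $S$. From then on, the restriction of any consistent case to $S$ is realizable over a field. The cost is bounded in terms of $|S|$ alone, since there are finitely many matrices of each size.

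\emph{Step 2: a derivation.} Consider the polynomials
\[
\phi_{ij}=\begin{cases}y_i-x_iu_j-v_j,&\text{if }M_{ij}=1,\\ z_{ij}(y_i-x_iu_j-v_j)-1,&\text{if }M_{ij}=-1,\end{cases}
\]
in $r\le5mn$ commuting unknowns. They have no common zero in any field. Koll\'ar's Nullstellensatz~\cite{Kol} says that if polynomials of degree at most $3$ in $r$ unknowns over a field have no common zero in its algebraic closure, then $1$ is their combination with polynomial coefficients of degree at most $3^r$.

Over $\Q$, finding this combination means solving linear equations with $2^{O(r^2)}$ unknowns and coefficients $0,\pm1$. By Cramer's rule we get an identity $a=\sum g_{ij}\phi_{ij}$ over $\Z$, where the integer $a>0$ and all coefficients have $2^{O(r^2)}$ binary digits. For each prime $p\mid a$, the same theorem over $\F_p$ gives an identity
\[
p\,h_p=1+\sum g_{ij}^{(p)}\phi_{ij}
\]
over $\Z$, where $\deg g_{ij}^{(p)}\le3^r$ and the coefficients of $g_{ij}^{(p)}$ lie in $[0,p)$. So the equations $\phi_{ij}=0$ imply $a=0$ and $ph_p=1$. Cancelling the at most $\log_2a$ prime factors of $a$ one at a time, we reach $1=0$.

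Write everything as \emph{terms} built from the unknowns and $0,\pm1$ by addition and multiplication, with integers in binary notation. Each identity above is checked by expanding brackets, collecting monomials, and doing long arithmetic. This takes a number of elementary steps polynomial in its length. We obtain a list of $2^{O(r^2)}$ equations, involving $2^{O(r^2)}$ subterms and ending with $1=0$, in which each equation is
\begin{itemize}
\item one of the equations $\phi_{ij}=0$; or
\item an instance of $\sigma=\sigma$ or of an axiom of commutative rings; or
\item obtained from at most two earlier equations by symmetry, transitivity, addition, or multiplication.
\end{itemize}

\emph{Step 3: a frame.} Append to $M$, in this order, a generic point $Z$, the lines $ZP_i$, a generic point $Y$, the lines $YP_i$, a generic point $X$, the line $XY$, a generic point $O$, the lines $OX$ and $OY$, and a generic point $E$. The points $O,X,Y,E$ and the lines $XY,OX,OY,YP_1$ form the \emph{base}.

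In any realization of the base, $O,X,Y,E$ is a frame. If $P_i$, $ZP_i$, $YP_i$ are realized as well, then $P_i\ne Y$ because $Y\notin ZP_i$, and hence $P_i\notin XY$ because $X\notin YP_i$. So $P_i$ has affine coordinates $(x_i,y_i)$. If $L_j$ is realized, then it misses $Y$ and has an equation $y=xu_j+v_j$.

\emph{Step 4: drawing the derivation.} Use von Staudt's constructions to append a row $[\tau]$ for every subterm $\tau$ of the list, and a column joining $[\tau]$ to $Y$. For a constant or an unknown, start from the base and the relevant $P_i$ and $L_j$; here $z_{ij}$ is constructed as $(y_i-x_iu_j-v_j)^{-1}$. For a sum or a product, start from the base and the rows of the two operands.

For each subterm and each equation of the list, certify the set consisting of the base and the rows and columns involved in that single construction or inference. Include $ZP_i$ and $YP_i$ whenever $P_i$ is included. These sets have bounded size. For example, for $(\sigma+\tau)\rho=\sigma\rho+\tau\rho$ we take the rows $[\sigma],[\tau],[\rho]$ and the five operations performed on them, but not the constructions of these three rows. In total we make $2^{O(r^2)}$ auxiliary constructions.

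Suppose that $N$ is a consistent case of the resulting matrix. Call a row a \emph{number} if it is incident in $N$ to $OX$ and not to $XY$. Say that $\sigma=\tau$ \emph{holds} if $[\sigma]$ is incident in $N$ to the column joining $[\tau]$ to $Y$. By induction, every $[\tau]$ is a number and every equation of the list holds. Indeed, at each step the premises and the conclusion are entries of $N$ within one certified set. Realize this set over a field. There von Staudt's constructions compute the field operations, so the conclusion is true in the realization. As $N$ has no zeroes, the conclusion is recorded in $N$. The field may change from step to step, since only entries of $N$ are passed on.

For the last equation we get $1=0$ in a field, a contradiction.
\end{proof}

\section{Real geometry}\label{sec-real}

In this section $\F$ is any infinite field; the main example is $\F=\R$. The set $\Ord\F$ is closed under taking divisors and least common multiples. It contains $2$ exactly when $\chr\F\ne2$.

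\subsection{Simplicial complexes and gropes}

\begin{lemma}[Quasi-identities of a field]\label{l-abelian}
Let $\K$ be a division ring. All quasi-identities holding in $\F^*$ hold in $\K^*$ if and only if $\K$ is a field and $\Ord\K\subset\Ord\F$.
\end{lemma}

\begin{proof}
Commutativity is a quasi-identity. If $\K$ is a field with $\Ord\K\not\subset\Ord\F$, then some prime power $\ell^e$ lies in $\Ord\K\setminus\Ord\F$. So
\begin{equation}\label{eq-power}
x^{\ell^e}=1\ \Rightarrow\ x^{\ell^{e-1}}=1
\end{equation}
holds in $\F^*$ and fails in $\K^*$.

Conversely, let $\K$ be a field with $\Ord\K\subset\Ord\F$, and let a quasi-identity fail in $\K^*$. The values of the variables generate a group $G\cong\Z/n\Z\oplus\Z^r$ with $n\in\Ord\F$, in which the conclusion has a value $w\ne1$. It suffices to find a homomorphism $G\to\F^*$ not killing $w$. If $w$ has finite order, project to $\Z/n\Z$ and embed this group into $\F^*$. Otherwise some projection $G\to\Z$ takes $w$ to $d\ne0$. Send the generator of $\Z$ to an element $g\in\F^*$ with $g^d\ne1$, which exists because $\F$ is infinite.
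\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}\textup{(d)}]
The class of complexes in question contains the tetrahedron, so it is ample. By Lemmas~\ref{l-quasi} and~\ref{l-abelian}, its admissible rings are the infinite fields with $\Ord\K\subset\Ord\F$. Apply Theorem~\ref{th-general} and Remark~\ref{r-infinite}.
\end{proof}

We recall \cite[Definition~4.20]{PS}. A \emph{(generalized) grope over $\F^*$} is built from a closed orientable surface by repeating the following operation. Delete an open face, and attach a compact orientable surface with one boundary circle along a $k$-fold simplicial covering of the boundary of this face. Here $k>1$ must have no prime divisors in $\Ord\F$. The least possible number of operations is the \emph{complexity}. Every face of a grope over $\F^*$ can be excised over $\F^*$ \cite[Proposition~4.21]{PS}. A \emph{grope-tiling proof over $\F$} is a $\cC$-proof for the class of those gropes over $\F^*$ that are simplicial complexes.

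\begin{example}[The grope $\Gamma_\ell$]
Let $\ell\notin\Ord\F$ be a prime. Triangulate a disc by the faces $b_ib_{i+1}c_i$, $b_{i+1}c_ic_{i+1}$, $c_ic_{i+1}o$, where $i\in\Z/3\ell\Z$. Delete an open face of the tetrahedron and wrap the boundary $b_1\dots b_{3\ell}$ of the disc $\ell$ times around the hole. The result $\Gamma_\ell$ is a simplicial complex and a grope over $\F^*$. Mark one of the three remaining faces $f$ of the tetrahedron.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th-main}\textup{(c)}]
The group $\pi_1(\Gamma_\ell\setminus\operatorname{Int}f)$ is cyclic of order $\ell$ and is generated by $\partial f$. So, by Lemma~\ref{l-quasi}, the face $f$ can be excised exactly over the groups without elements of order $\ell$. Hence the rings admissible for $\Theta$ and all the $\Gamma_\ell$ are exactly the infinite fields $\K$ described in~(c).

For such $\K$, each grope over $\F^*$ is also a grope over $\K^*$. Thus $\K$ is admissible for the class of all gropes over $\F^*$. Apply Theorem~\ref{th-general} and Remark~\ref{r-infinite} to both classes.
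\end{proof}

\subsection{The hierarchy}\label{ssec-hierarchy}

For $\F=\R$ we have proved the following.

\begin{corollary}[Real tiling proofs]\label{c-real}
An incidence theorem has a simplicial-complex proof over $\R$ if and only if it is true over all fields with no roots of unity except $\pm1$. It has a grope-tiling proof over $\R$ if and only if it is true over all fields with no roots of unity of odd order greater than~$1$.
\end{corollary}

\begin{proof}[Proof of the assertions in Example~\ref{ex-planes}]
Here $M$ is the $\pm1$ matrix of all incidences of $P^2(\F_q)$, ordered so that $M_{11}=-1$. A counterexample over a field $\K$ is a subplane of $P^2(\K)$ isomorphic to $P^2(\F_q)$. Choose a frame in it. By von Staudt's constructions, the affine points of the subplane on an axis form a subfield with $q$ elements. So the theorem is false over $\K$ exactly when $\K$ contains $\F_q$. Since $\Ord\F_q$ consists of the divisors of $q-1$, it remains to apply Theorem~\ref{th-main}(b) and Corollary~\ref{c-real}.
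\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hierarchy}]
We use Theorem~\ref{th-main} throughout. By Lemma~\ref{l-staudt}, two classes of theorems differ once some system is solvable in a field from one of the corresponding lists and in no field from the other.

(a) If $\Ord\F$ contains all primes, then Theorem~\ref{th-main}(c) lists all fields. If a prime $\ell$ is missing, then the system $x^\ell=1$, $x\ne1$ is solvable in $\CC$ and in no field from that list.

(b) If $\Ord\F$ contains all powers of its primes, then the lists in Theorem~\ref{th-main}(c) and~(d) coincide. Suppose that $\chr\F\ne2$, that a prime $\ell$ lies in $\Ord\F$, and that $\ell^e$ does not. Then \eqref{eq-power} holds in all fields from the list~(d). It fails in the cyclotomic field $\Q(\zeta_{\ell^e})$. The orders of the roots of unity in this field divide $2\ell^e$, so it is in the list~(c).

Now let $\chr\F=2$, and let $\K$ be in the list (c). Then $\chr\K=2$. To prove $\Ord\K\subset\Ord\F$, we show that every finite subfield $\F_{2^d}$ of $\K$ embeds into $\F$. A finite field is generated by its subfields of prime-power degree, so let $d=r^e>1$ with $r$ prime. Put $q=2^{d/r}$ and take a prime divisor $\ell$ of $1+q+\dots+q^{r-1}$. If $\ell\mid q-1$, then $\ell=r$, which is impossible because $q\equiv2\pmod r$. So $\ell$ divides $2^d-1$ but not $q-1$. Hence $\ell\in\Ord\K$, and $\F$ has an element of order $\ell$. This element lies in $\F_{2^d}$ but not in its unique maximal subfield $\F_q$, so it generates $\F_{2^d}$.

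(c) A counterexample to an incidence theorem is a solution of a system, once a nonzero coordinate is chosen for each point and line. Together with Lemma~\ref{l-staudt}, this shows that $\Simp(\F)=\True(\F)$ is equivalent to the following property:
\begin{itemize}
\item[$(*)$] every system solvable in some field $\K$ with $\Ord\K\subset\Ord\F$ is solvable in $\F$.
\end{itemize}

Assume $(*)$. The equation $1+1=0$ holds in $\F_2$, so $\chr\F=2$. Put $\Bbbk=\F\cap\overline{\F}_2$, and let $V$ be a geometrically integral variety over $\Bbbk$, which we may take to be affine. The field $\Bbbk$ is algebraically closed in $\Bbbk(V)$, so $\Ord\Bbbk(V)=\Ord\F$. The equations of $V$ have coefficients in a finite field $\F_2(\theta)\subset\Bbbk$. Treat $\theta$ as one more unknown, subject to its minimal polynomial. The resulting system is solvable in $\Bbbk(V)$, hence in $\F$. After applying a power of the Frobenius map to the solution, the extra unknown takes the value $\theta$. We get an $\F$-point of $V$.

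Conversely, assume the condition in (c), and take a solution of a system in a field $\K$ with $\Ord\K\subset\Ord\F$. Then $\chr\K=2$, and we may assume that $\K$ is finitely generated. The algebraic closure $\Bbbk_0$ of $\F_2$ in $\K$ is finite. It embeds into $\Bbbk$ because $|\Bbbk_0|-1\in\Ord\F$. Let $R\subset\K$ be the $\Bbbk_0$-algebra generated by the solution and the inverses of the values required to be nonzero. Since $\Bbbk_0$ is perfect and algebraically closed in $\K$, the algebra $R$ is geometrically integral. An $\F$-point of $\operatorname{Spec}(R\otimes_{\Bbbk_0}\Bbbk)$ gives a homomorphism $R\to\F$, and thus a solution in $\F$.
\end{proof}

Every geometrically integral variety over an infinite algebraic extension of a finite field has a rational point \cite[Chapter~11]{FJ}. So there are fields over which tilings prove everything.

\begin{corollary}
If $\F$ has characteristic $2$ and infinitely many roots of unity, then every incidence theorem true over $\F$ has a grope-tiling proof over $\F$.
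\end{corollary}

\subsection{Deciding provability}

\begin{proposition}\label{p-decidable}
There are algorithms deciding whether an incidence theorem belongs to $\Surf$, to $\Grope(\R)$, and to $\Simp(\R)$.
\end{proposition}

\begin{proof}
We search for a proof and for a counterexample in parallel. By Theorem~\ref{th-general}, the first search may be confined to an explicit list of complexes. For $\Surf$ take $\Theta$. For $\Grope(\R)$ add $\Gamma_\ell$ for all odd primes $\ell$. For $\Simp(\R)$ add also a complex expressing $x^4=1\Rightarrow x^2=1$.

A counterexample is defined over a finitely generated field $\K$. Such a field is the fraction field of $\Bbbk[t_1,\dots,t_r]/(g)$, where $\Bbbk$ is a finite field or a number field and $g$ is absolutely irreducible. For each such presentation, $\Ord\K=\Ord\Bbbk$. This finite set is computable, absolute irreducibility is decidable, and arithmetic in $\K$ is effective. So we can enumerate the counterexamples over the finitely generated fields from the relevant list of Theorem~\ref{th-main}. By that theorem, exactly one of the two searches succeeds.
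\end{proof}

\section{Noncommutative geometry}\label{sec-skew}

\begin{proof}[Proof of Theorem~\ref{th-main}\textup{(a)} and \textup{(e)}]
A sphere without an open face is simply connected. So every infinite division ring is admissible, both for the class of all spheres and for the tetrahedron alone. The class of complexes in (e) contains the tetrahedron, and by Lemma~\ref{l-quasi} its admissible rings are the ones listed in (e). Apply Theorem~\ref{th-general} and, for (a), Remark~\ref{r-infinite}.
\end{proof}

Macintyre~\cite{Mac} proved that no algorithm decides whether finitely many polynomial equations with integer coefficients imply another one in all division rings. By Lemma~\ref{l-staudt}, truth of incidence theorems over all division rings is undecidable as well; see also~\cite{KPY}. Theorem~\ref{th-main}(a) transfers this to tilings.

\begin{corollary}\label{c-undecidable}
No algorithm decides whether an incidence theorem has a sphere-tiling proof.
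\end{corollary}

Problem~5.6 of \cite{PS} asks whether the three classes $\Sph\subset\Simp(\D)\subset\True(\D)$ coincide for a given skew field $\D$.

\begin{theorem}[Noncommutative hierarchy]\label{th-skew}
The first inclusion is proper for every skew field~$\D$. The second one is proper if $\chr\D\ne2$, and is an equality for some $\D$ of characteristic~$2$.
\end{theorem}

For the first assertion we need a quasi-identity that holds in $\D^*$ but not in all division rings. If $\D$ contains roots of unity of all orders, then neither commutativity nor \eqref{eq-power} is available. Instead we recover some addition from multiplication, using that an element $\omega$ of order $3$ satisfies $1+\omega+\omega^2=0$. The construction was suggested by domes of equilateral triangles over a rhombus~\cite{GP}.

\begin{lemma}[Two pyramids]\label{l-pyramids}
Take variables $\omega,u_i,u_i',g_i,g_i'$, where $i\in\Z/4\Z$. Put $e_i=u_{i+1}u_i^{-1}u_{i+1}$ and $e_i'=u_{i+1}'(u_i')^{-1}u_{i+1}'$. Consider the quasi-identity with the assumptions
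\begin{gather*}
\omega^3=1,\qquad u_i^{-1}u_{i+1}=g_i^{-1}\omega g_i,\qquad (u_i')^{-1}u_{i+1}'=(g_i')^{-1}\omega g_i',\\
(e_1',e_2',e_3',e_4')=(e_1,e_3,e_2,e_4)
\end{gather*}
and the conclusion $e_1=e_4$. It holds in $\K^*$ for every division ring $\K$ of characteristic other than~$2$, and fails for some division ring of characteristic $2$.
\end{lemma}

\begin{proof}
Let $\chr\K\ne2$. If $\omega=1$, then all the $u_i$ are equal, and so are all the $e_i$. Otherwise each $\beta=u_i^{-1}u_{i+1}$ satisfies $\beta^3=1\ne\beta$, hence $\beta^2=-1-\beta$. Thus $e_i=u_i\beta^2=-u_i-u_{i+1}$, and therefore $e_1+e_3=e_2+e_4$. The primed variables likewise give $e_1+e_2=e_3+e_4$. Adding the two equations, we get $2e_1=2e_4$, so $e_1=e_4$.

The counterexample in characteristic $2$ is constructed in Appendix~\ref{sec-appendix}.
\end{proof}

We also use \emph{Cohn's amalgamation theorem}~\cite{Cohn}: given embeddings of a division ring $\K_0$ into division rings $\K_1$ and $\K_2$, there are embeddings of $\K_1$ and $\K_2$ into a common division ring that agree on $\K_0$.

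\begin{proof}[Proof of Theorem~\ref{th-skew}]
Take the quasi-identity of Lemma~\ref{l-pyramids} if $\chr\D\ne2$, and $x^2=1\Rightarrow x=1$ otherwise. It holds in $\D^*$ and fails in some division ring. By Theorem~\ref{th-main}(a) and (e), the corresponding incidence theorem from Lemma~\ref{l-staudt} lies in $\Simp(\D)\setminus\Sph$.

Let $\chr\D\ne2$. By Jacobson's theorem~\cite{Jac}, a ring satisfying an identity $x^{d+1}=x$ with $d\ge1$ is commutative. So for each $d\ne0$ there is $g\in\D^*$ with $g^d\ne1$. As in the proof of Lemma~\ref{l-abelian}, all quasi-identities of $\D^*$ then hold in the free Abelian group $\F_2(t)^*$. The incidence theorem corresponding to the system $1+1=0$ is true over $\D$ and false over $\F_2(t)$. Hence it lies in $\True(\D)\setminus\Simp(\D)$.

Finally, there are countably many incidence theorems. For each one that is false over a division ring of characteristic $2$, choose such a ring. Starting from any skew field of characteristic $2$, amalgamate the chosen rings one by one over $\F_2$, and let $\D$ be the union. A theorem true over $\D$ is true over all division rings of characteristic $2$. These include all the rings in Theorem~\ref{th-main}(e), because $x^2=1\Rightarrow x=1$ holds in $\D^*$. So $\True(\D)=\Simp(\D)$.
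\end{proof}

\begin{problem}
Find an analogue of Theorem~\ref{th-hierarchy}(c) for skew fields of characteristic $2$.
\end{problem}

\appendix

\section{An auxiliary division ring}\label{sec-appendix}

Here we complete the proof of Lemma~\ref{l-pyramids}. We build one pyramid in a quaternion algebra and obtain the other by amalgamation.

\emph{The quaternion algebra.} Let $\Bbbk=\F_2(s,t)$. Adjoin $\omega$ with $\omega^2+\omega+1=0$. Denote conjugation in $\Bbbk(\omega)$ by a bar, and put $\Tr\lambda=\lambda+\bar\lambda$. Let $H=\Bbbk(\omega)\oplus\Bbbk(\omega)j$ be the quaternion algebra with $j^2=t$ and $j\lambda=\bar\lambda j$. Its multiplicative norm is
\[
\nu(\lambda+\mu j)=\lambda\bar\lambda+t\mu\bar\mu.
\]
The two summands, when nonzero, have $t$-adic valuations of different parity. So $\nu$ vanishes only at $0$, and $H$ is a division ring. The form $\langle x,y\rangle=\nu(x+y)+\nu(x)+\nu(y)$ is bilinear and alternating, and
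\[
\langle\lambda+\mu j,\lambda'+\mu'j\rangle=\Tr(\lambda\bar\lambda')+t\Tr(\mu\bar\mu'),\qquad x^2+\langle1,x\rangle x+\nu(x)=0.
\]
If $\nu(x)=\nu(y)=1$, then $\langle x,y\rangle=\nu(x+y)$.

\emph{The first pyramid.} Put $d=(t+j)/(1+t)$ and $v=\omega+(\omega+s)j$, and let
\[
a:=\nu(d)=\frac{t}{1+t},\qquad b:=\frac1{\nu(v)}=\frac1{1+t(s^2+s+1)},\qquad c:=a+b.
\]
The elements $a$ and $b$ are algebraically independent over $\F_2$. The formula for the bilinear form gives
\[
\langle1,\omega\rangle=\langle1,v\rangle=1,\qquad\langle\omega,d\rangle=a,\qquad\langle1,d\rangle=\langle\omega,v\rangle=\langle d,v\rangle=0.
\]
Hence the elements $u_1=\omega$, $u_2=1$, $u_3=\omega+d$, $u_4=1+bv$ satisfy
\[
\nu(u_i)=\langle u_i,u_{i+1}\rangle=1,\qquad\langle u_1,u_3\rangle=a,\qquad\langle u_2,u_4\rangle=b.
\]
So each $u_i^{-1}u_{i+1}$ is a root of $x^2+x+1$. Therefore $e_i=u_{i+1}u_i^{-1}u_{i+1}$ equals $u_i+u_{i+1}$ and has norm $1$. It follows that $e_1+e_2+e_3+e_4=0$ and
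\[
\langle e_1,e_2\rangle=\nu(u_1+u_3)=a,\qquad\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=\nu(u_2+u_4)=b,\qquad\langle e_1,e_3\rangle=c.
\]
Multiply all the $u_i$ on the left by $e_1^{-1}$. This preserves the norms, the values of the form, and the products $u_i^{-1}u_{i+1}$. Now $e_1=1$.

\emph{A symmetry of the base.} Write $y=e_2$ and $w=e_3$, so that $e_4=1+y+w$. The quadratic equations for these three elements give
\begin{equation}\label{eq-presentation}
y^2=ay+1,\qquad w^2=cw+1,\qquad yw+wy=b+cy+aw.
\end{equation}
The last right-hand side has the norm $a^2+b^2+c^2+3abc=abc\ne0$. So $y$ and $w$ do not commute.

Let $\K_0\subset H$ be the algebra generated by $y$ and $w$ over $\F_2(a,c)$. The abstract $\F_2(a,c)$-algebra with the relations \eqref{eq-presentation} is spanned by $1,y,w,yw$ and maps onto $\K_0$. Thus $\K_0$ is a finite-dimensional algebra without zero divisors, hence a division ring. Being noncommutative, it has dimension at least $4$. Therefore \eqref{eq-presentation} is a presentation of $\K_0$.

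This presentation is invariant under the simultaneous swaps $a\leftrightarrow c$ and $y\leftrightarrow w$, which fix $b=a+c$. We obtain a ring automorphism $\sigma$ of $\K_0$ that swaps $e_2$ with $e_3$ and fixes $e_1$ and $e_4$.

\emph{The second pyramid.} By Cohn's theorem there are a division ring $\K$ and embeddings $\psi,\psi'\colon H\to\K$ with $\psi'=\psi\circ\sigma$ on $\K_0$. Identify $H$ with $\psi(H)$ and put $u_i'=\psi'(u_i)$. Then $(e_1',e_2',e_3',e_4')=(e_1,e_3,e_2,e_4)$. Moreover, $e_1\ne e_4$ because $\nu(e_1+e_4)=b\ne0$.

It remains to find $g_i$ and $g_i'$. Let $\beta\in\K$ be any root of $x^2+x+1$. For $h\in\K$, the element $g=\omega h+h\beta^2$ satisfies
\[
\omega g+g\beta=(\omega^2+1)h+\omega h(\beta^2+\beta)=\omega h+\omega h=0.
\]
If $g=0$ for all $h$, then $\omega=\beta^2$ and $\omega$ is central, contrary to $j\omega\ne\omega j$. So $\beta=g^{-1}\omega g$ for some $g\in\K^*$. Applying this to $u_i^{-1}u_{i+1}$ and $(u_i')^{-1}u_{i+1}'$, we satisfy all the assumptions of the quasi-identity, while its conclusion fails.\qed

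\end{document}
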